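\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\av}{\mathbf{a}} \newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}} \newcommand{\ev}{\mathbf{e}}
\newcommand{\gv}{\mathbf{g}} \newcommand{\hv}{\mathbf{h}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Cs}{\mathcal{C}_s} \newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}} \newcommand{\Lc}{\mathcal{L}}
\newcommand{\E}{\mathsf{E}} \newcommand{\hd}{\mathsf{h}}
\newcommand{\Ut}{\tilde{U}} \newcommand{\ut}{\tilde{u}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\spn}{\operatorname{span}}

\title{Multi-Antenna Gaussian Broadcast Channels with
Confidential Messages: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

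\begin{document}
\maketitle

\begin{abstract}
A transmitter with several antennas can serve two single-antenna users while
hiding the message of each from the other. Liu and Poor expressed the secrecy
capacity region of this channel through a family of generalized eigenvalue
problems. This paper gives a short, self-contained proof of their theorem.
First, an ordinary dirty-paper code is made confidential by hashing its
messages, with the leakage controlled by a volume estimate. Next, the input of
an arbitrary code is expanded in two fixed generalized eigenvectors. In these
coordinates one quadratic identity divides the power between the users, and
the converse becomes a single scalar bound applied twice. The proof needs no
optimization over covariance matrices, and it gives the boundary of the region
as an explicit function of the power split. Finally, the formula is
illustrated on a numerical example.
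\end{abstract}

\section{Introduction}

A wireless signal meant for one terminal also reaches its neighbors, so a user
of a network may be an eavesdropper as well. Wyner \cite{Wyner} showed that
coding alone can keep a message from a receiver with a degraded channel, and
Csisz\'ar and K\"orner \cite{CK} removed the assumption of degradedness. Later
work treated two mutually confidential messages \cite{LMSY} and wiretap
channels with several antennas \cite{KW,LS}.

The multi-antenna Gaussian broadcast channel with confidential messages
(MGBC-CM) combines these two features. Liu and Poor \cite{LPconf,LP} determined
its secrecy capacity region for single-antenna users and a total power limit.
Their inner bound evaluates the double-binning theorem of \cite{LMSY}. Their
converse fits a power split $\alpha$ to a Sato-type bound for user~1. The bound
for user~2 then requires a separate analysis of a matrix pencil that varies
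with $\alpha$.

Liu, Liu, Poor and Shamai \cite{LLPS} subsequently proved that, under a matrix
power constraint, the region is a rectangle for any numbers of antennas. Khina,
Kochman and Khisti \cite{KKKconf,KKK} gave a simpler derivation of that
rectangle. Both approaches take their converse from the secrecy capacity of the
multiple-input multiple-output wiretap channel. Under a total power limit they
also leave a union over all covariance matrices, which has still to be
optimized to reach the formula of \cite{LPconf}.

To see what a simpler argument might look like, suppose that the two channel
vectors are orthogonal. The input then has one component for each user. The
fractions $\alpha$ and $\beta$ of the power in these components satisfy
$\alpha+\beta\le1$, and each rate is bounded in terms of its own fraction. We
show that this picture survives for arbitrary channel vectors. The boundary
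$\alpha+\beta=1$ only has to be replaced by
\[
\alpha+\beta-\theta\alpha\beta=1,
\]
where $\theta$ is the squared cosine of the angle between two fixed generalized
eigenvectors.

We have two aims. The main one is to derive this symmetric power split
(Lemma~\ref{lem:split}). It makes the bound for user~2 a mirror image of the
bound for user~1, and it reduces the role of the varying pencil to the
substitution of one vector. The other is to obtain achievability without the
double-binning theorem (Lemma~\ref{lem:hash}). Several ingredients are
borrowed. The noise correlation and the output combination in
Lemma~\ref{lem:one} are those used for user~1 in \cite{LP}; see also
\cite{Sato,KW}. Dirty-paper coding (DPC) comes from \cite{GP,Costa,CS}. Hashing
on top of an ordinary code is a known technique for wiretap channels
\cite{HM,TV}. The rates in Lemma~\ref{lem:hash} follow a heuristic
interpretation of double binning given in \cite{LP}. Every lemma that we use is
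proved below.

\section{System Model and Definitions}

\subsection{Channel Model}

The transmitter has $t\ge2$ antennas. At time $i=1,\dots,n$ it sends
$\Xv_i\in\mathbb{C}^t$, and the users observe
\begin{equation}\label{eq:ch}
Y_{1,i}=\hv^H\Xv_i+Z_{1,i},\qquad Y_{2,i}=\gv^H\Xv_i+Z_{2,i}.
\end{equation}
The vectors $\hv,\gv\in\mathbb{C}^t$ are arbitrary and known to all parties,
and the noise samples are independent $\mathcal{CN}(0,1)$ variables. Write
$\avg{A}=\frac1n\sum_i\E A_i$. The power constraint is
$\avg{\|\Xv\|^2}\le P$, with $P>0$. (If only the covariance is constrained,
subtract the mean, which everyone knows.) The codes that we construct meet the
constraint on every transmitted block. Logarithms are to base two, and
$\hd(\cdot)$ is differential entropy.

\subsection{Channel Parameters for the MGBC-CM}

Put $F=I+P\hv\hv^H$ and $G=I+P\gv\gv^H$. Let $\lambda_1$ and $\lambda_2$ be the
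largest generalized eigenvalues of $(F,G)$ and $(G,F)$, and let $\ev_1,\ev_2$
be corresponding unit eigenvectors:
\begin{equation}\label{eq:eig}
F\ev_1=\lambda_1G\ev_1,\qquad G\ev_2=\lambda_2F\ev_2.
\end{equation}
For $k=1,2$ we abbreviate
\[
h_k=\hv^H\ev_k,\quad g_k=\gv^H\ev_k,\quad
\tau=\ev_1^H\ev_2,\quad \theta=|\tau|^2.
\]

\begin{lemma}\label{lem:eig}
(a) We have $\lambda_1\ge1$, with equality only if $\hv=\kappa\gv$ for some
$|\kappa|\le1$. The same holds for $\lambda_2$ with $\hv$ and $\gv$ exchanged.

(b) If $\hv\hv^H\ne\gv\gv^H$, then $\theta<1$, both $\hv$ and $\gv$ lie in
$\spn\{\ev_1,\ev_2\}$, and
\begin{equation}\label{eq:tau}
\tau=-Ph_1^*h_2=-Pg_1^*g_2.
\end{equation}
\end{lemma}

\begin{IEEEproof}
(a) The number $\lambda_1$ is the maximum of $\cv^HF\cv/\cv^HG\cv$, and a
nonzero $\cv\perp\gv$ gives at least $1$. If the maximum is $1$, then
$|\hv^H\cv|\le|\gv^H\cv|$ for all $\cv$, so $\hv=\kappa\gv$ with
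$|\kappa|\le1$.

(b) By (a), $\lambda_1\lambda_2>1$. By \eqref{eq:eig},
\[
\ev_1^HF\ev_2=\lambda_1\ev_1^HG\ev_2=\lambda_1\lambda_2\,\ev_1^HF\ev_2.
\]
Thus $\ev_1^HF\ev_2=\ev_1^HG\ev_2=0$, which is \eqref{eq:tau}. Since $F$ is
positive definite, $\ev_1$ and $\ev_2$ are linearly independent, so $\theta<1$.
Finally, \eqref{eq:eig} shows that $\ev_k\in\spn\{\hv,\gv\}$ whenever
$\lambda_k>1$. This happens for both $k$ if that span is a plane, and for at
least one $k$ if it is a line. In either case these vectors span it.
\end{IEEEproof}

In the setting of part (b), define the curve
\[
\Gamma=\{(\alpha,\beta)\in[0,1]^2:\ \alpha+\beta-\theta\alpha\beta=1\}.
\]
It runs from $(0,1)$ to $(1,0)$, and on it
\begin{equation}\label{eq:curve}
1-\alpha=\beta(1-\theta\alpha),\qquad 1-\beta=\alpha(1-\theta\beta).
\end{equation}
Both halves of the proof use the vector $\cv_\alpha=\ev_2-\alpha\tau\ev_1$. By
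\eqref{eq:tau}, its gains at the two users factor as
\begin{equation}\label{eq:gains}
\begin{aligned}
\hv^H\cv_\alpha&=h_2(1+\alpha P|h_1|^2),\\
\gv^H\cv_\alpha&=g_2(1+\alpha P|g_1|^2).
\end{aligned}
\end{equation}

\subsection{Definitions}

The messages $W_1$ and $W_2$ are independent and uniform, with $nR_1$ and
$nR_2$ bits; as usual, we ignore rounding. The encoder may be randomized, and
user $k$ estimates $W_k$ from $Y_k^n$. A pair $(R_1,R_2)$ is \emph{achievable}
if for each $\epsilon>0$ some code obeys the power constraint, has both error
probabilities at most $\epsilon$, and satisfies
\[
nR_1-H(W_1|Y_2^n)\le n\epsilon,\quad nR_2-H(W_2|Y_1^n)\le n\epsilon.
\]
The \emph{secrecy capacity region} $\Cs$ is the closure of the set of these
pairs.

For such a code, put
\begin{align*}
n\Delta_1&=H(W_1|Y_2^n)-H(W_1|Y_1^n),\\
n\Delta_2&=H(W_2|Y_1^n)-H(W_2|Y_2^n).
\end{align*}
The secrecy conditions and Fano's inequality give
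\begin{equation}\label{eq:fano}
R_k\le\Delta_k+o(1)\qquad\text{as }\epsilon\to0.
\end{equation}

\section{Main Result}

For $\alpha,\beta\in[0,1]$, let
\[
\gamma_1(\alpha)=\frac{1+\alpha P|h_1|^2}{1+\alpha P|g_1|^2},\qquad
\xi_2(\beta)=\frac{1+\beta P|g_2|^2}{1+\beta P|h_2|^2}.
\]
These functions are nondecreasing, and they go from $1$ to $\lambda_1$ and from
$1$ to $\lambda_2$, respectively. Let $\gamma_2(\alpha)$ be the largest
generalized eigenvalue of the pencil
\begin{equation}\label{eq:pencil}
\left(I+\frac{(1-\alpha)P\gv\gv^H}{1+\alpha P|g_1|^2},\
I+\frac{(1-\alpha)P\hv\hv^H}{1+\alpha P|h_1|^2}\right).
\end{equation}
Equivalently, $\gamma_2(\alpha)$ is the maximum over $\cv\ne0$ of the Rayleigh
quotient $Q_\alpha(\cv)$ of \eqref{eq:pencil}. Taking $\cv\perp\hv$ shows that
$\gamma_2(\alpha)\ge1$. Set
\[
\Rc(\alpha)=[0,\log\gamma_1(\alpha)]\times[0,\log\gamma_2(\alpha)].
\]
The first formula below is the theorem of \cite{LPconf}. The second is the
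explicit form through which we prove it.

\begin{theorem}\label{thm:main}
The secrecy capacity region of the channel \eqref{eq:ch} is the convex hull
\[
\Cs=\co\bigcup_{0\le\alpha\le1}\Rc(\alpha).
\]
If $\hv\hv^H\ne\gv\gv^H$, it also equals
\[
\Ec=\bigcup_{(\alpha,\beta)\in\Gamma}
[0,\log\gamma_1(\alpha)]\times[0,\log\xi_2(\beta)].
\]
\end{theorem}

\begin{IEEEproof}
If $\hv\hv^H=\gv\gv^H$, the two users have the same channel up to a phase. Then
$\Delta_1=\Delta_2=0$ and $\gamma_1=\gamma_2=1$, so both sides are $\{(0,0)\}$
by \eqref{eq:fano}. From now on assume $\hv\hv^H\ne\gv\gv^H$. We prove
\begin{equation}\label{eq:chain}
\Ec\ \subseteq\ \co\bigcup_\alpha\Rc(\alpha)\ \subseteq\ \Cs\ \subseteq\ \Ec.
\end{equation}
The first two inclusions are shown in Section~\ref{sec:ach} and the third in
Section~\ref{sec:conv}.
\end{IEEEproof}

\begin{corollary}
The largest secrecy rates of the two users are $\log\lambda_1$ and
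$\log\lambda_2$. If $\hv$ and $\gv$ are linearly independent, then
\begin{equation}\label{eq:closed}
\gamma_2(\alpha)=\xi_2\!\left(\frac{1-\alpha}{1-\theta\alpha}\right).
\end{equation}
\end{corollary}

\begin{IEEEproof}
The first claim is read off from $\Ec$. In \eqref{eq:closed}, ``$\ge$'' is
\eqref{eq:test} below. For ``$\le$'', note that $\Rc(\alpha)\subseteq\Ec$, that
$\gamma_1$ is strictly increasing because $\lambda_1>1$, and that $\beta$
decreases with $\alpha$ along $\Gamma$.
\end{IEEEproof}

\begin{remark}
Exchanging the users exchanges $\alpha$ with $\beta$ and $\gamma_1$ with
$\xi_2$. It replaces $\tau$ by $\tau^*$ and leaves $\Gamma$ unchanged. The
alternative description of $\Cs$ in \cite[Corollary~2]{LPconf} is
Theorem~\ref{thm:main} after this exchange, and $\Gamma$ makes explicit the
correspondence between the two parameters that is left implicit there.
\end{remark}

\section{Achievability: Hashing an Ordinary Code}\label{sec:ach}

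\subsection{From Ordinary Codes to Secret Codes}

Let $K$ be positive semidefinite. Call $(r_1,r_2)$ \emph{$K$-admissible} if
there are broadcast codes, one for each $n$ and with no secrecy requirement,
that have the following properties. User $k$ has $N_k$ messages, where $N_k$ is
a power of two and $\frac1n\log N_k\to r_k$. Both error probabilities tend to
zero. Every transmitted block satisfies $\frac1n\sum_i\Xv_i\Xv_i^H\preceq K$.

\begin{lemma}[Ordinary DPC \cite{Costa,CS}]\label{lem:dpc}
If $K=\av\av^H+\bv\bv^H$ with $\av,\bv\in\mathbb{C}^t$, then the pair
\[
r_1=\log(1+|\hv^H\av|^2),\qquad
r_2=\log\frac{1+\gv^HK\gv}{1+|\gv^H\av|^2}
\]
is $K$-admissible.
\end{lemma}

This is the classical result. The Appendix recalls its proof, to show that the
constraint can be imposed on every block.

\begin{lemma}\label{lem:hash}
Let $(r_1,r_2)$ be $K$-admissible with $\tr K\le P$. Put
\begin{align*}
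R_1^\star&=r_1+r_2-\log(1+\gv^HK\gv),\\
R_2^\star&=r_1+r_2-\log(1+\hv^HK\hv),
\end{align*}
and suppose that $0\le R_k^\star\le r_k$. If, for each $k$, either
$0<R_k<R_k^\star$ or $R_k=0$, then $(R_1,R_2)$ is achievable, by codes of every
sufficiently large length.
\end{lemma}

\begin{IEEEproof}
Partition the $N_k$ messages of the ordinary code into $L_k=2^{nR_k}$ bins of
equal size. To convey $W_k$, send a uniformly chosen element $M_k$ of bin
$W_k$. The pair $(M_1,M_2)$ is uniform whatever the partitions are. Hence
reliability and power are inherited, and the law of $(M_1,M_2,Y_1^n,Y_2^n)$
does not depend on the partitions. We may therefore choose the two partitions
separately, and by symmetry we treat only $W_1$, with $R_1>0$.

Write $Y=Y_2^n$ and $p(m|y)=\Pr\{M_1=m\,|\,Y=y\}$. The list
$\Lc(y)=\{m:p(m|y)>1/L_1\}$ has at most $L_1$ elements. Choose the partition
uniformly at random. Two distinct messages then share a bin with probability at
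most $1/L_1$, so the posterior probability of the bin containing $m$ has mean
at most $p(m|y)+1/L_1$. By Jensen's inequality, on average over partitions,
\begin{align}
nR_1-H(W_1|Y)&\le\E\log\bigl(1+L_1\,p(M_1|Y)\bigr)\notag\\
&\le1+nR_1\Pr\{M_1\in\Lc(Y)\}.\label{eq:leak}
\end{align}

It remains to show that the last probability tends to zero. Fix $\delta>0$ and
put $v=1+\gv^HK\gv$. With probability tending to one, user~2 decodes $M_2$
correctly, $\|Z_2^n\|^2\ge n(1-\delta)$, and $\|Y\|^2\le nv(1+\delta)$. On this
event, the density of $Y$ given $(M_1,M_2)$ is at most
$\pi^{-n}e^{-n(1-\delta)}$, and $Y$ lies in a ball of volume at most
$(\pi ev(1+\delta))^n$. For each $y$, at most $L_1$ of the $N_1N_2$ message
pairs have their first entry in $\Lc(y)$ and their second equal to the decision
of user~2. Hence
\[
\Pr\{M_1\in\Lc(Y)\}\le o(1)+\frac{L_1}{N_1N_2}\bigl(v(1+\delta)e^\delta\bigr)^n.
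\]
Since $R_1<r_1+r_2-\log v$, this tends to zero for small $\delta$. By
\eqref{eq:leak}, some partition has leakage $o(n)$.
\end{IEEEproof}

\subsection{Choice of Beams for the MGBC-CM}

Let $\cv$ be a unit vector that maximizes $Q_\alpha$. Take
$\av=\sqrt{\alpha P}\,\ev_1$ and $\bv=\sqrt{(1-\alpha)P}\,\cv$ in
Lemma~\ref{lem:dpc}. Then $\tr K=P$, and
\begin{align*}
R_1^\star&=r_1-\log(1+|\gv^H\av|^2)=\log\gamma_1(\alpha),\\
R_2^\star&=r_2-\log\frac{1+\hv^HK\hv}{1+|\hv^H\av|^2}
=\log Q_\alpha(\cv)=\log\gamma_2(\alpha).
\end{align*}
In particular $0\le R_k^\star\le r_k$, so Lemma~\ref{lem:hash} gives
$\Rc(\alpha)\subseteq\Cs$. The codes exist for all large lengths, so we may
time-share between them: energies and leakages add, and error probabilities at
most add. This proves the second inclusion in \eqref{eq:chain}.

For the first inclusion, let $(\alpha,\beta)\in\Gamma$ and evaluate $Q_\alpha$
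at $\cv_\alpha$. We have $\|\cv_\alpha\|^2=1-2\alpha\theta+\alpha^2\theta$, and
$P^2|g_1g_2|^2=\theta$ by \eqref{eq:tau}. By \eqref{eq:gains} and
\eqref{eq:curve}, the numerator of $Q_\alpha(\cv_\alpha)$ is
\begin{align*}
&\|\cv_\alpha\|^2+(1-\alpha)P|g_2|^2(1+\alpha P|g_1|^2)\\
&\quad=1-\theta\alpha+(1-\alpha)P|g_2|^2
=(1-\theta\alpha)(1+\beta P|g_2|^2).
\end{align*}
The denominator is the same with $h_2$ in place of $g_2$. Therefore
\begin{equation}\label{eq:test}
\gamma_2(\alpha)\ge Q_\alpha(\cv_\alpha)=\xi_2(\beta),
\end{equation}
and $\Ec\subseteq\bigcup_\alpha\Rc(\alpha)$.

\section{Converse: A Symmetric Power Split}\label{sec:conv}

\subsection{Splitting the Power}

Consider any code. Projecting its input orthogonally onto
$\spn\{\ev_1,\ev_2\}$ does not increase the power and, by
Lemma~\ref{lem:eig}(b), does not change the outputs. Suppressing the time
index, we may thus write
\[
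\Xv=S_1\ev_1+S_2\ev_2.
\]

\begin{lemma}\label{lem:split}
There is a point $(\alpha,\beta)\in\Gamma$ such that
\[
\avg{|S_1+\alpha\tau S_2|^2}\le\alpha P,\qquad
\avg{|S_2+\beta\tau^*S_1|^2}\le\beta P.
\]
\end{lemma}

\begin{IEEEproof}
We have $\|\Xv\|^2=|S_1|^2+|S_2|^2+2\operatorname{Re}(\tau S_1^*S_2)$. For
$(\alpha,\beta)\in\Gamma$, put $D=\beta|S_1|^2-\alpha|S_2|^2$. Expanding the
squares and using \eqref{eq:curve} gives
\begin{align*}
|S_1+\alpha\tau S_2|^2&=\alpha\|\Xv\|^2+(1-\theta\alpha)D,\\
|S_2+\beta\tau^*S_1|^2&=\beta\|\Xv\|^2-(1-\theta\beta)D.
\end{align*}
Now $\avg{D}\ge0$ at $(0,1)$ and $\avg{D}\le0$ at $(1,0)$. Choose a point of
$\Gamma$ at which $\avg{D}=0$.
\end{IEEEproof}

\subsection{Sato-Type Bound for One User}

\begin{lemma}\label{lem:one}
Let $\alpha\in[0,1]$ and $A=S_1+\alpha\tau S_2$. If $\avg{|A|^2}\le\alpha P$,
then $\Delta_1\le\log\gamma_1(\alpha)$.
\end{lemma}

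\begin{IEEEproof}
If $\lambda_1=1$, then by Lemma~\ref{lem:eig}(a) user~2 can simulate the
channel of user~1 by scaling its output and adding noise. Thus $\Delta_1\le0$,
which suffices.

Otherwise $|g_1|<|h_1|$. Put
\[
\rho=g_1/h_1,\qquad r=|\rho|^2<1,\qquad u=\alpha P|h_1|^2,
\]
so that $\gamma:=\gamma_1(\alpha)=(1+u)/(1+ru)$. By \eqref{eq:tau},
$h_2=\rho^*g_2$. The quantity $\Delta_1$ depends only on the two marginal
channels. We may therefore take $Z_2=\rho Z_1+\sqrt{1-r}\,Z'$, with $Z'$ an
independent $\mathcal{CN}(0,1)$ sequence.

Since $\Xv=A\ev_1+S_2\cv_\alpha$, the identities \eqref{eq:gains} give
\begin{align*}
Y_1&=h_1A+\rho^*g_2(1+u)S_2+Z_1,\\
Y_2&=\rho h_1A+g_2(1+ru)S_2+Z_2.
\end{align*}
Hence $S_2$ cancels in the combination
\[
T=Y_1-\rho^*\gamma Y_2=(1-r\gamma)(h_1A+Z_1)-\rho^*\gamma\sqrt{1-r}\,Z'.
\]
The definition of $\gamma$ is equivalent to $(1-r\gamma)(1+u)=(1-r)\gamma$, so
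\[
\avg{|T|^2}\le(1-r\gamma)^2(1+u)+r\gamma^2(1-r)=(1-r)\gamma.
\]
Finally,
\begin{align*}
n\Delta_1&\le I(W_1;Y_1^n|Y_2^n)\le I(\Xv^n;Y_1^n|Y_2^n)\\
&=\hd(Y_1^n|Y_2^n)-\hd(Z_1^n|Z_2^n)\\
&\le\hd(T^n)-n\log\bigl(\pi e(1-r)\bigr)\le n\log\gamma.
\end{align*}
The last step uses the maximum-entropy bound
$\hd(T^n)\le n\log(\pi e\avg{|T|^2})$.
\end{IEEEproof}

Let $(R_1,R_2)$ be achievable. For each $\epsilon$, take a code as in the
definition and a point $(\alpha,\beta)\in\Gamma$ as in Lemma~\ref{lem:split}.
Apply Lemma~\ref{lem:one} once as stated and once with the users exchanged.
With \eqref{eq:fano}, this gives
\[
R_1\le\log\gamma_1(\alpha)+o(1),\qquad R_2\le\log\xi_2(\beta)+o(1).
\]
The set $\Ec$ is closed because $\Gamma$ is compact, so letting $\epsilon\to0$
yields $\Cs\subseteq\Ec$. This completes the proof of Theorem~\ref{thm:main}.

\section{Numerical Example}

Take the parameters used in \cite{LPconf}, namely $\hv=[1.5,\,0]^T$,
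$\gv=[1.801,\,0.872]^T$ and $P=10$, and regard the channel as complex. Then
$\lambda_1\approx5.64$ and $\lambda_2\approx9.85$, with
\[
\ev_1\approx[0.473,\,-0.881]^T,\qquad \ev_2\approx[0.079,\,0.997]^T,
\]
so $\theta\approx0.707$. The point of $\Gamma$ with $\alpha=0.5$ has
$\beta\approx0.774$. There $\gamma_1\approx3.40$ and $\xi_2\approx8.04$, which
gives the boundary point $(1.76,\,3.01)$ in bits per channel use. For
comparison, the characteristic equation of \eqref{eq:pencil} is approximately
$4.201z^2-36.315z+20.351=0$. Its larger root is $8.04$, as \eqref{eq:closed}
predicts.

\appendix[Proof of Lemma~\ref{lem:dpc}]

Fix $0<\eta<1$ and $\delta>0$. Let $U,V$ be independent
$\mathcal{CN}(0,\eta)$ variables, and set
\[
\Xv=\av U+\bv V,\quad \Ut=U+\mu\hv^H\bv V,\quad
\mu=\frac{\eta\,\av^H\hv}{1+\eta|\hv^H\av|^2}.
\]
Then $\Ut-\mu Y_1=U-\mu(\hv^H\av U+Z_1)$ is the least-squares error in
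estimating $U$ from $\hv^H\av U+Z_1$. It is independent of that observation and
of $V$, hence of $Y_1$, and its variance is $\eta/(1+\eta|\hv^H\av|^2)$.
Consequently
\begin{align*}
I_1&:=I(\Ut;Y_1)-I(\Ut;V)=\log(1+\eta|\hv^H\av|^2),\\
I_2&:=I(V;Y_2)=\log\frac{1+\eta\gv^HK\gv}{1+\eta|\gv^H\av|^2}.
\end{align*}
Let $N_k$ be the largest power of two not exceeding
$\max\{1,2^{n(I_k-4\delta)}\}$, and put $\Lambda=2^{n(I(\Ut;V)+\delta)}$.
Independently draw one word $V^n$ for each message of user~2 and
$J=\lceil2^{n\delta}\Lambda\rceil$ words $\Ut^n$ for each message of user~1,
with i.i.d.\ entries from the respective marginals.

Given the word $v^n$ of user~2, the encoder scans the $J$ words of the message
of user~1. It accepts $\ut^n$ with probability
$f(\ut^n)/(\Lambda p(\ut^n))$, where
\[
f(\ut^n)=\min\{p(\ut^n|v^n),\,\Lambda p(\ut^n)\}.
\]
It keeps the first accepted word, or an arbitrary one of the $J$ if none is
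accepted, and forms $U^n$ and $\Xv^n$ by the linear relations above. By the law
of large numbers, $q=\int f$ tends to one in probability. On average over
codebooks, all $J$ trials fail with probability at most $\exp(-2^{n\delta}q)$.
Otherwise the kept word has density $f/q$, which is within total variation
$1-q$ of $p(\cdot|v^n)$. Thus the joint law of the two selected words and the
outputs is within $o(1)$ of the i.i.d.\ law.

User~1 looks for the unique message that has a word with
\[
\log\frac{p(Y_1^n|\ut^n)}{p(Y_1^n)}>n\bigl(I(\Ut;Y_1)-\delta\bigr).
\]
The selected word passes this test with probability tending to one. Each word
of another message is independent of $Y_1^n$ and passes with probability at
most $2^{-n(I(\Ut;Y_1)-\delta)}$. By the union bound, the error probability
tends to zero. User~2 is treated in the same way, with $(V,Y_2)$ in place of
$(\Ut,Y_1)$.

The $2\times2$ empirical second-moment matrix of $(U^n,V^n)$ tends in
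probability to $\eta I$. Hence $\frac1n\sum_i\Xv_i\Xv_i^H\preceq K$ with
probability tending to one. When this fails, send zero instead, which adds
$o(1)$ to the error probabilities. Some codebook is at least as good as the
average for the sum of the two errors. Letting $\eta\to1$ and $\delta\to0$
sufficiently slowly with $n$ proves the lemma.

\end{document}
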